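\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\cY{\mathcal{Y}}
\def\cZ{\mathcal{Z}}
\def\T{{\sf T}}
\newcommand{\myStep}[1]{\medskip\noindent {\bf Step #1}.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the equivalence between subsumed homoclinic connections and infinitely many attractors in piecewise-linear maps.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For continuous piecewise-linear maps on $\mathbb{R}^N$, Simpson and Tuffley proved a pair of theorems that link infinite families of stable single-round periodic solutions to subsumed homoclinic connections. We give short, self-contained proofs of both. The periodic solutions are never computed: we only take a limit in the linear equations that define them. Sufficiency then follows from convexity. Necessity follows from a Lipschitz estimate and an identity that expresses the continuity of the map. The argument also removes one non-degeneracy assumption from the necessity theorem and confines a second to the last of its conclusions.
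\end{abstract}

%=====================================================================
\section{Introduction}
\label{sec:intro}

Orbits homoclinic to a saddle are a basic source of complicated dynamics in maps \cite{PaTa93}. The simplest periodic solutions near such an orbit are single-round, meaning that they leave the vicinity of the saddle once per period. For smooth maps these can be stable near a homoclinic tangency \cite{GaSi72}, but infinitely many of them are stable at once only under further conditions \cite{GoSh05,MuMc21}.

Continuous piecewise-linear maps arise as local models of border-collision bifurcations \cite{Si16}. For these maps finitely many conditions can place a whole branch of an unstable manifold inside a stable manifold, and the connection is then called subsumed. After earlier examples \cite{GaTr83,DoLa08}, Simpson \cite{Si14} related such connections in the plane to infinite families of stable single-round solutions. Simpson and Tuffley \cite{SiTu17} obtained sufficient conditions, and nearly matching necessary conditions, in every dimension. Their work has since been applied to grazing-sliding bifurcations \cite{Si17}, and planar subsumed connections have been unfolded in \cite{Si20,SiAv25}.

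The purpose of this paper is to prove the two theorems of \cite{SiTu17} more simply. The original proofs, which are the only ones we know of, rest on asymptotic formulas for the periodic solutions, found by expanding a determinant and an adjugate matrix. Admissibility is obtained by constructing a tapered region about a line segment, and stability by a complex change of basis and Gershgorin's theorem. We need none of these. Instead we label a periodic solution by its stable coordinate on arrival at the saddle and its unstable coordinate on departure. The equations for these labels have a limit, as does the rescaled stability matrix. Three observations then suffice.
\begin{itemize}
\item A convex combination of the given homoclinic orbit and a shift of it is a homoclinic orbit that avoids the switching manifold. Admissibility then follows by compactness.
\item Conversely, the Lipschitz continuity of the map bounds and locates every long admissible single-round solution. This requires neither stability nor uniqueness.
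\item The maps for ``saddle then excursion'' and ``excursion then saddle'' differ by two terms of rank at most one. This forces a second point of the homoclinic orbit onto the switching manifold.
\end{itemize}

Several ingredients are borrowed. The labelling is the linear case of Shilnikov's cross coordinates \cite{Sh67}, and rescaling of return maps is standard for smooth tangencies \cite{GoSh96}. From \cite{Si14} we take the trace argument, the use of the middle point of a long cycle, and the idea that the cycles converge to one homoclinic orbit and can inherit its admissibility. Our Lipschitz estimate compares the same two pairs of points as a continuity argument in \cite{Si14,SiTu17}. There the comparison is made after the solutions have been computed, whereas here it replaces the computation. The shift of the homoclinic orbit, the formula for changing one symbol, and the calculation in Lemma \ref{le:limit} have counterparts in \cite{SiTu17}. Everything we use from these papers is proved again below.

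We fix notation in \S\ref{sec:basic} and state the theorems in \S\ref{sec:thms}. In \S\ref{sec:example} we illustrate them and show that the remaining non-degeneracy assumption, $c \ne 0$, is needed. The proofs occupy \S\ref{sec:proofs}, and \S\ref{sec:conc} contains closing remarks.

%=====================================================================
\section{Basic properties of the map and its itineraries}
\label{sec:basic}

Let $e_1^\T x$ be the first component of $x \in \mathbb{R}^N$, and consider a continuous map
\[
f(x) = \begin{cases}
f_L(x) = A_L x + b \;, & e_1^\T x \le 0 \;, \\
f_R(x) = A_R x + b \;, & e_1^\T x \ge 0 \;.
\end{cases}
\]
We call the two closed half-spaces {\em side $L$} and {\em side $R$}. They meet in the switching manifold $\Sigma$. Continuity means that $f_R(x) - f_L(x) = (e_1^\T x) \, \xi$ for some $\xi \in \mathbb{R}^N$, and it makes $f$ globally Lipschitz.

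\subsection{Words}

For a word $\cZ = \cZ_0 \cdots \cZ_{m-1}$ in the symbols $L$ and $R$, put $f_\cZ = f_{\cZ_{m-1}} \circ \cdots \circ f_{\cZ_0}$. This is an affine map with matrix $M_\cZ = A_{\cZ_{m-1}} \cdots A_{\cZ_0}$. The empty word gives the identity. Changing the symbol $\cZ_i$ produces a word $\cZ^{\overline{i}}$, and the formula for $f_R - f_L$ gives
\begin{equation}
f_{\cZ^{\overline{i}}}(x) - f_\cZ(x) = \left( e_1^\T f_{\cZ_0 \cdots \cZ_{i-1}}(x) \right) v \;,
\label{eq:flip}
\end{equation}
where $v = \pm A_{\cZ_{m-1}} \cdots A_{\cZ_{i+1}} \xi$ does not depend on $x$.

A point $x$ {\em follows} $\cZ$ if $f^i(x)$ is on side $\cZ_i$ for $0 \le i < m$. The points that follow $\cZ$ form a closed set. Those for which these $m$ iterates also avoid $\Sigma$ form an open set $U_\cZ$.

\subsection{Cycles and orbits}

A {\em $\cZ$-cycle} consists of points $x^\cZ_i$, indexed modulo $m$, with $x^\cZ_{i+1} = f_{\cZ_i}(x^\cZ_i)$. It is {\em admissible} if each $x^\cZ_i$ is on side $\cZ_i$, and it is then a periodic solution of $f$. If it also avoids $\Sigma$, then $f^m = f_\cZ$ near $x^\cZ_0$. In that case, with $\rho$ denoting spectral radius, stability implies $\rho(M_\cZ) \le 1$, and $\rho(M_\cZ) < 1$ implies asymptotic stability.

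For a bi-infinite symbol sequence $\cS$, an {\em $\cS$-orbit} is a sequence with $y_{i+1} = f_{\cS_i}(y_i)$ for all $i \in \mathbb{Z}$. It is {\em admissible} if each $y_i$ is on side $\cS_i$, and {\em homoclinic} to a cycle if it converges to that cycle as $i \to \pm\infty$.

%=====================================================================
\section{Main results}
\label{sec:thms}

Fix words $\cX$ and $\cY$ of lengths $n$ and $p$. Both theorems assume the following.
\begin{itemize}
\item[(H1)] There is an index $1 \le \alpha \le n+p-1$ with $\cX\cY = (\cY\cX)^{\overline{0}\,\overline{\alpha}}$. In particular $\cX_0 \ne \cY_0$.
\item[(H2)] The matrix $M_\cX$ has algebraically simple eigenvalues $\lambda_1 > 1 > \lambda_2 > 0$, and its other eigenvalues have modulus less than $\lambda_2$. The eigenvector $\zeta_1$ for $\lambda_1$ has $e_1^\T \zeta_1 \ne 0$.
\end{itemize}
For $i = 1,2$, choose left and right eigenvectors $\omega_i^\T$ and $\zeta_i$ for $\lambda_i$ with $\omega_i^\T \zeta_i = 1$. Then $\omega_1^\T \zeta_2 = \omega_2^\T \zeta_1 = 0$, and the number
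\[
c = \det \begin{bmatrix}
\omega_1^\T M_\cY \zeta_1 & \omega_1^\T M_\cY \zeta_2 \\
\omega_2^\T M_\cY \zeta_1 & \omega_2^\T M_\cY \zeta_2
\end{bmatrix}
\]
is independent of the choice. The map $f_\cX$ has a unique fixed point $x^\cX_0$, with unstable line $E^u = x^\cX_0 + \mathbb{R} \zeta_1$ and stable hyperplane $E^s = x^\cX_0 + \ker \omega_1^\T$. By (H2), $E^u$ meets $\Sigma$ in exactly one point, which we call $y_0$. Finally let $\cS = \cX^\infty \cY \cX^\infty$, indexed so that $\cY$ begins at position $0$.

\begin{theorem}
\label{th:infinity}
In addition to {\rm (H1)} and {\rm (H2)}, assume that
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[\rm (i)] $\lambda_1 \lambda_2 = 1$ and $\lambda_2 < c < 1$;
\item[\rm (ii)] the $\cX$-cycle is admissible and avoids $\Sigma$;
\item[\rm (iii)] $y_0$ extends to an admissible $\cS$-orbit $\{ y_i \}$, homoclinic to the $\cX$-cycle, with $y_\alpha \in \Sigma$;
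\item[\rm (iv)] for each $i \ge 0$, at least one of $y_i$ and $y_{i+n}$ lies off $\Sigma$.
\end{enumerate}
Then for every sufficiently large $k$ there is an $\cX^k \cY$-cycle that is admissible, avoids $\Sigma$, and is asymptotically stable.
\end{theorem}

\begin{theorem}
\label{th:homoclinic}
In addition to {\rm (H1)} and {\rm (H2)}, assume that $c \ne 0$ and that for infinitely many $k$ there is an $\cX^k \cY$-cycle that is admissible, avoids $\Sigma$, and is stable. Then
\begin{enumerate}
\setlength{\itemsep}{0pt}
\item[\rm (a)] the $\cX$-cycle is admissible and $x^\cX_0 \notin \Sigma$;
\item[\rm (b)] $y_0$ extends to a (possibly inadmissible) $\cS$-orbit $\{ y_i \}$, homoclinic to the $\cX$-cycle, with $y_\alpha \in \Sigma$;
\item[\rm (c)] $\lambda_1 \lambda_2 = 1$ and $\lambda_2 \le c \le 1$;
\item[\rm (d)] if $f_{\cY^{\overline{0}}}(E^u) \not\subset E^s$, then for every sufficiently large $k$ there is exactly one (possibly inadmissible) $\cX^k \cY^{\overline{0}}$-cycle, and $x^{\cX^k \cY^{\overline{0}}}_{kn} \to y_0$ as $k \to \infty$.
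\end{enumerate}
\end{theorem}

These statements compare with those of \cite{SiTu17}, numbered as in the arXiv version, as follows.
\begin{itemize}
\item Theorem \ref{th:infinity} is Theorem 5.1 of \cite{SiTu17}.
\item Theorem \ref{th:homoclinic} contains Theorem 5.2 of \cite{SiTu17}. That result also assumes $c \ne -1$, requires stable cycles for all large $k$, and imposes $f_{\cY^{\overline{0}}}(E^u) \not\subset E^s$ throughout.
\item In \cite{SiTu17} the last of these assumptions is used to obtain $y_\alpha \in \Sigma$. An unprinted note in the arXiv source of that paper suggests that it is unnecessary for this purpose, and (b) confirms this.
\end{itemize}

%=====================================================================
\section{Examples in two and three dimensions}
\label{sec:example}

The following planar example is from \cite{Si14}. Take $\cX = RLR$ and $\cY = LR$, so that $\alpha = 1$, and
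\[
A_L = \begin{bmatrix} -\frac{55}{117} & 1 \\[1mm] -\frac{4}{9} & 0 \end{bmatrix}, \qquad
A_R = \begin{bmatrix} -\frac{5}{2} & 1 \\[1mm] -\frac{3}{2} & 0 \end{bmatrix}, \qquad
b = \begin{bmatrix} 1 \\ 0 \end{bmatrix}.
\]
Here $\lambda_1 = \frac{13}{6}$, $\lambda_2 = \frac{6}{13}$ and $c = \det M_\cY = \frac{2}{3}$. The $\cX$-cycle is $(\frac{9}{7},-\frac{4}{7})$, $(-\frac{39}{14},-\frac{27}{14})$, $(\frac{8}{21},\frac{26}{21})$. The points $y_0,\ldots,y_4$ are $(0,-1)$, $(0,0)$, $(1,0)$, $(-\frac{3}{2},-\frac{3}{2})$, $(\frac{8}{39},\frac{2}{3})$, and $y_2 \in E^s$. Every other $y_i$ lies strictly between one of these and a point of the $\cX$-cycle, both on side $\cS_i$. Thus Theorem \ref{th:infinity} applies.

Now append a third variable that is multiplied by $0.9$ at each iteration. The $\cX^k \cY$-cycles remain admissible and asymptotically stable, and (H1) and (H2) still hold. However $\lambda_2$ becomes $0.9^3$, so $\lambda_1 \lambda_2 > 1$. The first row of the matrix defining $c$ is now zero. Hence the assumption $c \ne 0$ cannot be dropped from Theorem \ref{th:homoclinic}.

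%=====================================================================
\section{Proofs of the theorems}
\label{sec:proofs}

Let $W = \ker \omega_1^\T$, and write $(a,w)$ for the point $x^\cX_0 + a \zeta_1 + w$, where $a \in \mathbb{R}$ and $w \in W$. Then $E^u$ is given by $w = 0$, and $E^s$ by $a = 0$. Whenever we know that $x^\cX_0 \notin \Sigma$, we scale $\zeta_1$ so that $y_0 = (1,0)$, as in \cite{Si20}. In these coordinates
\[
f_\cX(a,w) = (\lambda_1 a,\, K w) \;, \qquad
f_\cY(a,w) = (\eta + \gamma a + r^\T w,\; \psi + a q + C w) \;,
\]
for scalars $\eta, \gamma$, vectors $\psi, q \in W$, a linear functional $r^\T$ on $W$, and linear maps $K, C$ of $W$. By (H2) we have $K^k \to 0$ and $\lambda_2^{-k} K^k \to \zeta_2 \omega_2^\T$. So the functional $\ell^\T = (r^\T \zeta_2) \, \omega_2^\T$ satisfies
\begin{equation}
\lambda_2^{-k} r^\T K^k \to \ell^\T, \qquad
\ell^\T K = \lambda_2 \ell^\T, \qquad
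c = -\ell^\T q ~\text{ if } \gamma = 0 \;.
\label{eq:ell}
\end{equation}
The last formula holds because the matrix defining $c$ has first row $(\gamma,\, r^\T \zeta_2)$ and lower left entry $\omega_2^\T q$.

For $a \in \mathbb{R}$, let $\{ z_i(a) \}$ be the $\cS$-orbit with $z_{-jn}(a) = (\lambda_1^{-j} a, 0)$ for all $j \ge 0$. Each $z_i(a)$ is an affine function of $a$. If $\gamma = \eta = 0$, then $z_{p+jn}(a) = (0, K^j (\psi + a q))$ for all $j \ge 0$, so each of these orbits is homoclinic to the $\cX$-cycle.

The points $x_0, x_n, \ldots, x_{kn}$ of an $\cX^k \cY$-cycle can be written uniquely as
\begin{equation}
x_{jn} = \left( \lambda_1^{j-k} a_k,\, K^j w_k \right), \qquad j = 0,\ldots,k \;.
\label{eq:cycle}
\end{equation}
A pair $(a_k,w_k)$ gives a cycle precisely when $x_0 = f_\cY(x_{kn})$, that is,
\begin{equation}
\lambda_1^{-k} a_k = \eta + \gamma a_k + r^\T K^k w_k \;, \qquad
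w_k = \psi + a_k q + C K^k w_k \;.
\label{eq:closing}
\end{equation}
If $\gamma = \eta = 0$ and $\lambda_1 \lambda_2 = 1$, we multiply the first equation by $\lambda_1^k$. By \eqref{eq:ell}, the coefficients of the system then converge to those of
\begin{equation}
a = \ell^\T w \;, \qquad w = \psi + a q \;.
\label{eq:limit}
\end{equation}
Both proofs use the next two lemmas.

\begin{lemma}
\label{le:limit}
Suppose $\gamma = 0$, $\lambda_1 \lambda_2 = 1$, $y_0 = (1,0)$ and $f_{\cX\cY}(y_0) = f_{\cY\cX}(y_0)$. Then eliminating $w$ from \eqref{eq:limit} leaves
\begin{equation}
a = c \, (1 + \lambda_1 - a) \;.
\label{eq:scalar}
\end{equation}
\end{lemma}

\begin{proof}
The $w$-component of $f_{\cX\cY}(y_0) = f_{\cY\cX}(y_0)$ is $\psi + \lambda_1 q = K(\psi + q)$. Applying $\ell^\T$ gives $(1 - \lambda_2) \, \ell^\T \psi = (\lambda_1 - \lambda_2) \, c$. Thus $\ell^\T \psi = c \, (1 + \lambda_1)$, and $\ell^\T (\psi + a q) = c \, (1 + \lambda_1 - a)$.
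\end{proof}

\begin{lemma}
\label{le:rho}
If $\gamma = 0$, then $(\lambda_1 \lambda_2)^{-k/2} \rho(M_{\cX^k \cY}) \to \sqrt{|c|}$ as $k \to \infty$.
\end{lemma}

\begin{proof}
Put $\varepsilon = (\lambda_2 / \lambda_1)^{k/2}$. In the coordinates $(a/\varepsilon, w)$, the matrix $(\lambda_1 \lambda_2)^{-k/2} M_\cY M_\cX^k$ becomes
\[
\begin{bmatrix} 0 & \lambda_2^{-k} r^\T K^k \\ q & \varepsilon \lambda_2^{-k} C K^k \end{bmatrix},
\quad \text{which converges to} \quad
\begin{bmatrix} 0 & \ell^\T \\ q & 0 \end{bmatrix}.
\]
The square of the limit is block diagonal with blocks $\ell^\T q$ and $q \ell^\T$, each of spectral radius $|c|$. The result follows from the continuity of $\rho$.
\end{proof}

%---------------------------------------------------------------------
\subsection{Proof of Theorem \ref{th:infinity}}

\myStep{1}
We begin by showing that $y_i = z_i(1)$, $y_{i+n} = z_i(\lambda_1)$ and $\gamma = \eta = 0$.

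By (ii) we may take $y_0 = (1,0)$. The points $y_{-jn}$, $j \ge 0$, form a bounded backward orbit of $f_\cX$. As $K^k \to 0$ they lie in $E^u$, so $y_i = z_i(1)$ for all $i$. By (H1), the symbols $\cS_i$ and $\cS_{i-n}$ differ only for $i = 0$ and $i = \alpha$, and for these indices $y_i \in \Sigma$. Hence $\{ y_{i+n} \}$ is also an admissible $\cS$-orbit. It follows that $y_{i+n} = z_i(\lambda_1)$ for all $i$, and that $f_{\cX\cY}(y_0) = y_{n+p} = f_{\cY\cX}(y_0)$.

Both orbits are bounded, so $z_p(1)$ and $z_p(\lambda_1)$ lie in $E^s$. This says that $\eta + \gamma = \eta + \gamma \lambda_1 = 0$, and so $\gamma = \eta = 0$.

\myStep{2}
Next we obtain the cycles.

By Lemma \ref{le:limit}, the system \eqref{eq:limit} has exactly one solution $(a^*,w^*)$, with
\[
a^* = \frac{c \, (1 + \lambda_1)}{1 + c} \;.
\]
Since $1/\lambda_1 < c < \lambda_1$, we have $1 < a^* < \lambda_1$. Non-singularity is an open condition and matrix inversion is continuous. So for large $k$ the system \eqref{eq:closing} has exactly one solution, and $(a_k,w_k) \to (a^*,w^*)$.

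\myStep{3}
It remains to check admissibility and stability.

The point $z_i(a^*)$ is a convex combination, with positive weights, of $y_i$ and $y_{i+n}$. So it is on side $\cS_i$, and it lies on $\Sigma$ only if they both do. For $i \ge 0$ this is excluded by (iv). For $i < 0$ it would put $z_i(a)$ on $\Sigma$ for every $a$, contradicting (ii) because $z_i(0)$ belongs to the $\cX$-cycle. Thus $\{ z_i(a^*) \}$ is admissible and avoids $\Sigma$. In particular $(a^*,0) \in U_\cY$, and the compact set
\[
\left\{ x^\cX_0 \right\} \cup
\left\{ (0, K^j w^*) ~\middle|~ j \ge 0 \right\} \cup
\left\{ (\lambda_1^{-j} a^*, 0) ~\middle|~ j \ge 1 \right\}
\]
is contained in $U_\cX$.

Compare the point $x_{jn}$ of \eqref{eq:cycle} with $(0, K^j w^*)$ if $j \le k/2$, and with $(\lambda_1^{j-k} a^*, 0)$ if $j > k/2$. The differences tend to zero as $k \to \infty$, uniformly in $j$. Since $U_\cX$ and $U_\cY$ are open, for large $k$ we have $x_{jn} \in U_\cX$ for $0 \le j < k$, and $x_{kn} \in U_\cY$. So the cycle is admissible and avoids $\Sigma$. It is asymptotically stable for large $k$ because $\rho(M_{\cX^k \cY}) \to \sqrt{c} < 1$, by Lemma \ref{le:rho}.
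\hfill$\blacksquare$

%---------------------------------------------------------------------
\subsection{Proof of Theorem \ref{th:homoclinic}}

In Steps 1--3, $k$ tends to infinity through values for which the assumed cycles exist, and these cycles are written as in \eqref{eq:cycle}.

\myStep{1}
We begin by locating the cycles and proving (a).

The Lipschitz map $f^{n+p}$ sends $x_{(k-1)n}$ to $x_0$ and $x_{kn}$ to $x_n$. Therefore
\[
\| x_n - x_0 \| = \cO \!\left( \| x_{kn} - x_{(k-1)n} \| \right).
\]
Since $f_\cX(x) - x = (M_\cX - I)(x - x^\cX_0)$ and $M_\cX - I$ is invertible, this gives $\| x_0 - x^\cX_0 \| = \cO( \| x_{(k-1)n} - x^\cX_0 \| )$. Hence $\| w_k \| = \cO( |a_k| + \| K^{k-1} w_k \| )$. As $K^{k-1} \to 0$, we obtain $\| w_k \| = \cO(|a_k|)$, and so
\begin{equation}
x_{(k-1)n} = x^\cX_0 + \frac{a_k}{\lambda_1} \left( \zeta_1 + o(1) \right), \qquad
x_{kn} = x^\cX_0 + a_k \left( \zeta_1 + o(1) \right).
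\label{eq:cone}
\end{equation}

These two points lie strictly on opposite sides of $\Sigma$, because $\cX_0 \ne \cY_0$. Since $e_1^\T \zeta_1 \ne 0$, by \eqref{eq:cone} this is impossible for large $k$ if $e_1^\T x^\cX_0 = 0$. Thus $x^\cX_0 \notin \Sigma$, and we scale $\zeta_1$ so that $y_0 = (1,0)$, that is, $e_1^\T x^\cX_0 = -e_1^\T \zeta_1$. The same sign condition now says that $1$ lies between $\frac{a_k}{\lambda_1} (1 + o(1))$ and $a_k (1 + o(1))$. So $a_k$ is bounded, hence so is $w_k$, and after passing to a subsequence
\[
(a_k, w_k) \to (a^*, w^*) \;, \qquad 1 \le a^* \le \lambda_1 \;.
\]
The points $x_{\lfloor k/2 \rfloor n}$ follow $\cX$, and by \eqref{eq:cycle} they converge to $x^\cX_0$. So $x^\cX_0$ follows $\cX$, and (a) is proved.

\myStep{2}
Next we show that $\gamma = \eta = 0$, $\lambda_1 \lambda_2 = 1$ and $|c| \le 1$.

Stability gives $\rho(M_{\cX^k \cY}) \le 1$. So the trace of $M_{\cX^k \cY}$, which equals $\gamma \lambda_1^k + {\rm trace}(C K^k)$, is bounded, and $\gamma = 0$. Letting $k \to \infty$ in the first equation of \eqref{eq:closing} gives $\eta = 0$. That equation now shows that $a_k = \cO(\lambda_1^k \lambda_2^k)$, so $\lambda_1 \lambda_2 \ge 1$ because $a^* \ne 0$. On the other hand, as $c \ne 0$, Lemma \ref{le:rho} gives $\lambda_1 \lambda_2 \le 1$. Thus $\lambda_1 \lambda_2 = 1$, and the same lemma gives $|c| \le 1$.

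\myStep{3}
Here we complete (b) and (c).

As $\gamma = \eta = 0$, the $\cS$-orbit $y_i = z_i(1)$ is homoclinic to the $\cX$-cycle. Put $\sigma(x) = e_1^\T f_{\cS_0 \cdots \cS_{\alpha-1}}(x)$, so that $\sigma(y_0) = e_1^\T y_\alpha$. We turn $\cY\cX$ into $\cX\cY$ by changing first the symbol at position $\alpha$ and then the one at position $0$. By \eqref{eq:flip} there are constant vectors $v_0$ and $v_\alpha$ with
\begin{equation}
f_{\cX\cY}(x) - f_{\cY\cX}(x) = (e_1^\T x) \, v_0 + \sigma(x) \, v_\alpha \;.
\label{eq:commutator}
\end{equation}
Applying $\omega_1^\T$ gives, for every $x = (a,w)$,
\[
r^\T (K - \lambda_1 I) \, w = (\omega_1^\T v_0) \, e_1^\T x + (\omega_1^\T v_\alpha) \, \sigma(x) \;.
\]
The left side vanishes on $E^u$. It is non-zero at $w = \zeta_2$, because $c \ne 0$ implies $r^\T \zeta_2 \ne 0$. Since $E^u \not\subset \Sigma$, it is therefore not a constant multiple of $e_1^\T x$, and so $\omega_1^\T v_\alpha \ne 0$. Setting $x = y_0$ now gives $\sigma(y_0) = 0$, which proves (b).

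By \eqref{eq:commutator} we then have $f_{\cX\cY}(y_0) = f_{\cY\cX}(y_0)$, so Lemma \ref{le:limit} applies. The limit $(a^*,w^*)$ solves \eqref{eq:limit} and $1 \le a^* \le \lambda_1$, so
\[
c = \frac{a^*}{1 + \lambda_1 - a^*} \ge \frac{1}{\lambda_1} = \lambda_2 \;.
\]
Together with Step 2 this proves (c).

\myStep{4}
Lastly we prove (d).

The $\cX^k \cY^{\overline{0}}$-cycles are given by \eqref{eq:cycle} and \eqref{eq:closing} with the coefficients of $f_{\cY^{\overline{0}}}$, which we mark with bars. As $k \to \infty$ this system converges, without rescaling, to
\[
0 = \bar{\eta} + \bar{\gamma} a \;, \qquad w = \bar{\psi} + a \bar{q} \;.
\]
The first equation says that $f_{\cY^{\overline{0}}}(a,0) \in E^s$. It holds for $a = 1$, because $y_0 \in \Sigma$ gives $f_{\cY^{\overline{0}}}(y_0) = f_\cY(y_0) \in E^s$. By the hypothesis of (d) it does not hold for all $a$. So the limiting system has exactly one solution, and this has $a = 1$. Hence for all large $k$ there is exactly one cycle, $a_k \to 1$, and $w_k$ converges. Therefore $x^{\cX^k \cY^{\overline{0}}}_{kn} = (a_k, K^k w_k) \to y_0$.
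\hfill$\blacksquare$

%=====================================================================
\section{Discussion}
\label{sec:conc}

Both directions of the equivalence come down to the scalar equation \eqref{eq:scalar}. In the setting of Theorem \ref{th:infinity}, the orbits $\{ z_i(a) \}$ with $1 \le a \le \lambda_1$ are admissible, by convexity, and homoclinic. They sweep out one branch of the unstable manifold of the $\cX$-cycle, and so they form the subsumed connection. Equation \eqref{eq:scalar} selects the orbit that the $\cX^k \cY$-cycles approach. This orbit is $\{ y_i \}$, which touches $\Sigma$, when $c = \lambda_2$. The limiting spectral radius reaches $1$ when $c = 1$. This accounts for the two bounds on $c$.

As in \cite{SiTu17}, the endpoint cases $c = \lambda_2$ and $c = 1$ are allowed by the necessary conditions but are not covered by the sufficient ones. The limits used here do not decide them. We have also not determined whether the hypothesis of Theorem \ref{th:homoclinic}(d) can fail when the other hypotheses of that theorem hold.

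\end{document}
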